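\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{stmaryrd}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Pe}{\mathbf{P}_e}
\newcommand{\CW}{C_{\textup{WSK}}}

\begin{document}

\title{Polar Coding for Secret-Key Generation\\ with Logarithmic Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chou, Bloch and Abbe showed that a chain of polar codes, started from a short secret seed, achieves the secret-key rate $I(X;Y)-I(X;Z)$ of a binary memoryless source. To process $n$ samples, their scheme stores $\omega(\log^2 n)$ of them at a time. We determine how much memory the task requires. For every source on finite alphabets, we give a polar coding scheme that reaches every smaller rate with no seed, $O(n\log\log\log n)$ operations and $O(\log n)$ bits of memory. For degraded sources, we prove that its memory is optimal up to $5\log n$ bits at every rate, among all interactive protocols of any complexity. At a gap $\gamma$ to the secret-key capacity, the optimal memory is $(V/(2\gamma)+O(1))\ln n$ bits, where $V$ is an explicit conditional variance. The memory therefore grows as $1/\gamma$, whereas the blocklength of the best block codes grows as $1/\gamma^2$. The scheme uses feedback of vanishing rate, and we show that synchronous one-way protocols on sources of full support need $\Omega(\gamma^{-2}\log n)$ bits.
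\end{abstract}

\section{Introduction}

Two parties who observe correlated data can turn it into a secret key by talking in public, even if the eavesdropper has correlated data of her own and unlimited computing power \cite{Maurer93,Ahlswede93}. If Alice, Bob and Eve observe the components $X$, $Y$ and $Z$ of a memoryless source, then the key rate
\[
R_0\triangleq I(X;Y)-I(X;Z)
\]
is achievable. It is the secret-key capacity when the source is degraded, that is, when $X\to Y\to Z$ is a Markov chain.

Chou, Bloch and Abbe \cite[Th.~2]{Chou15} achieved $R_0$ for binary $X$ by chaining $k$ polar blocks of length $N$, with complexity $O(kN\log N)$ and a secret seed of negligible rate. Sutter, Renes and Renner \cite{Sutter13} independently gave a two-layer polar scheme with no seed. Later work has studied the number of samples needed at a gap $\gamma$ to capacity. Polar key agreement needs polynomially many in $1/\gamma$ \cite{Liu14}, large kernels bring polar channel codes close to $1/\gamma^2$ \cite{Guruswami20}, and the second-order analysis of Hayashi, Tyagi and Watanabe \cite{HTW16} shows that order $1/\gamma^2$ is necessary in general.

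A useful feature of chaining is that the terminals can process a long stream of $n=kN$ samples while holding only one block. It is then natural to ask how little they can hold if the whole key must be reliable and strongly secret. The bounds of \cite{Chou15} require $N=\omega(\log^2 n)$. The best answer that we can derive from published schemes is $O(\gamma^{-2}\log n)$ bits, obtained by applying random codes with exponentially small error and leakage \cite{Csiszar82,Hayashi11} to consecutive blocks.

We show that a smaller memory suffices, and we prove a matching converse. Let $C(\sigma)$ be the secret-key capacity with $\sigma\log n$ bits of memory, and let $\Psi$ be the single-letter function defined in \eqref{eq:Psi}. The results are the following.
\begin{itemize}
\item For every source and every $\sigma>2$, $C(\sigma)\geq\Psi(\sigma-1)$, and $\Psi(\sigma)\to R_0$ as $\sigma\to\infty$. The scheme is deterministic, needs no seed, and takes $O(n\log\log\log n)$ operations (Theorem~\ref{th:ach}).
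\item For every degraded source, $C(\sigma)\leq\Psi(\sigma+4)$. This holds for all interactive protocols, even if only Alice has limited memory (Theorem~\ref{th:conv}).
\item For degraded sources, the memory needed at gap $\gamma$ is therefore
\[
\Big(\frac{V}{2\gamma}+O(1)\Big)\ln n \ \text{ bits},\qquad V\triangleq\E\big[\operatorname{Var}\big(\log p_{X|Z}(X|Z)\,\big|\,X,Y\big)\big].
\]
If $V>0$, the capacity itself is reached if and only if the memory is $\omega(\log n)$ (Corollaries~\ref{cor:const} and~\ref{cor:cap}).
\end{itemize}
The scheme has two features that the scheme of \cite{Chou15} does not have. First, the terminals occasionally discard the most recent part of their output. Forbidding this leaves the order $\gamma^{-1}\log n$ unchanged (Proposition~\ref{prop:append}). Second, Bob occasionally sends one bit, as the model of \cite{Chou15} permits. This bit matters: synchronous one-way protocols, such as that of \cite{Chou15}, need $\Omega(\gamma^{-2}\log n)$ bits on sources of full support (Proposition~\ref{prop:oneway}).

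Several ideas are borrowed. Reconciliation uses Ar{\i}kan's source polarization \cite{Arikan10}. Privacy amplification by random hashing is from \cite{Bennett95}, and we bound the leakage by Hayashi's method \cite{Hayashi11}. Our hash function is a random time-varying convolutional code, and we analyze it interval by interval as Viterbi did for error probability \cite{Viterbi67}. Converses that rest on a burst of atypical noise, and the role of feedback in them, go back to work on decoding delay by Pinsker \cite{Pinsker67} and Sahai \cite{Sahai08}. Space lower bounds for one-pass extractors are known for worst-case sources \cite{BarYossef02,Reshef13}.

Section~\ref{sec:def} defines the problem. Section~\ref{sec:A} contains the scheme, its analysis and the converse. Sections~\ref{sec:B} and~\ref{sec:C} treat append-only outputs and one-way communication. The lemmas and corollaries are proved in the appendices.

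\section{Secret-key generation with bounded memory}\label{sec:def}

Logarithms are to base $2$, except for $\ln$. We write $\llbracket a,b\rrbracket$ for the set of integers from $a$ to $b$, $X^{1:n}$ for $(X^1,\ldots,X^n)$, and $\D(\cdot\|\cdot)$ for divergence. The source is memoryless, with law $p=p_{XYZ}$ on finite alphabets $\mathcal X$, $\mathcal Y$, $\mathcal Z$. An information quantity with subscript $q$ is computed under the law $q$. A pair of sequences is \emph{$\tau$-typical} if its joint type is within $\ell_1$ distance $\tau$ of $p_{XY}$. The public channel is noiseless and authenticated, and its rate is unlimited.

\begin{defn}\label{def:strat}
In an $(n,\ell,S)$ streaming strategy, each terminal has a state of $S$ bits, initially zero, and a key tape, initially empty, which it cannot read. At each time $i\in\llbracket1,n\rrbracket$:
\begin{enumerate}
\item Alice observes $X^i$, Bob observes $Y^i$, and each may draw a bounded number of private random bits.
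\item They exchange a bounded number of public bits, in any number of rounds.
\item Each may delete bits from the end of its tape, append bits to it, and overwrite its state.
\end{enumerate}
Every action of a terminal is a function of $i$, its state, its current sample and random bits, and the public messages so far. After time $n$, we append $\ell$ zeros to each tape. The first $\ell$ bits of Alice's tape form her key $K$, and those of Bob's tape form $\widehat K$. The whole public transcript is denoted by $\F$.
\end{defn}

The definition does not charge for computation within a time step, or for rereading the transcript. This strengthens the converses. For our schemes we count all writable memory, including scratch space, and the transcript is never reread.

We use the three criteria of \cite{Chou15}, applied to Alice's key:
\begin{itemize}
\item the error probability $\Pe\triangleq\PP[K\neq\widehat K]$;
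\item the leakage $\mathbf L\triangleq I(K;Z^{1:n}\F)$;
\item the non-uniformity $\mathbf U\triangleq\ell-H(K)$.
\end{itemize}
The \emph{deficiency} of a random string, given some side information, is its length minus its conditional entropy. Thus $\mathbf L+\mathbf U=\ell-H(K|Z^{1:n}\F)$ is the deficiency of $K$ given Eve's view.

\begin{defn}
A rate $R$ is achievable with memory $\sigma\log n$ if there are $(n,\lfloor nR\rfloor,\lfloor\sigma\log n\rfloor)$ streaming strategies for which $\Pe$, $\mathbf L$ and $\mathbf U$ tend to zero as $n\to\infty$. The supremum of these rates is $C(\sigma)$. The supremum with no limit on the memory is the usual secret-key capacity $\CW$.
\end{defn}

\section{Model A: Interactive Public Communication}\label{sec:A}

Section~\ref{sec:Amodel} introduces the function $\Psi$, and Section~\ref{sec:scheme} gives the scheme and the main theorems. Their proofs occupy Sections~\ref{sec:analysis} and~\ref{sec:conv}.

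\subsection{Secret-key generation model}\label{sec:Amodel}

Model A allows every strategy of Definition~\ref{def:strat}. Without a memory constraint, the following is known.

\begin{thm}[\cite{Maurer93,Ahlswede93}]
Every source has $\CW\geq R_0$. If $X\to Y\to Z$, then $\CW=R_0=I(X;Y|Z)$.
\end{thm}

For $\sigma>0$, define
\begin{equation}\label{eq:Psi}
\Psi(\sigma)\triangleq\min_{q_{XYZ}:\ q_{XY}=p_{XY}}\big\{H_q(X|Z)+\sigma\D(q\|p)\big\}-H(X|Y).
\end{equation}
As a minimum of nondecreasing affine functions, $\Psi$ is nondecreasing and concave, and hence continuous on $(0,\infty)$.

The following heuristic explains \eqref{eq:Psi}. A stream of $n$ samples contains a stretch of length about $t=\log n/\D(q\|p)$ that looks as if it were drawn from $q$. If $q_{XY}=p_{XY}$, Alice and Bob cannot notice it. During this stretch they write $tR$ key bits but gain only about $t(H_q(X|Z)-H(X|Y))$ secret bits. Their memory must cover the difference.

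\begin{lem}\label{lem:Psi}
As $\sigma\to\infty$,
\[
\Psi(\sigma)=R_0-\frac{V\ln2}{2\sigma}+O(\sigma^{-2}).
\]
If $V>0$, then $\Psi(\sigma)<R_0$ for all $\sigma$. If $V=0$, then $\Psi(\sigma)=R_0$ for all $\sigma>1$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:Psi}.
\end{proof}

\subsection{Polar coding scheme}\label{sec:scheme}

Fix $\sigma>2$ and $0<R<\Psi(\sigma-1)$. By continuity, we can choose $c\in(1,\sigma-1)$ and $\delta,\epsilon>0$ with
\[
R+5\delta\leq\Psi(c),\qquad(1+\epsilon)(c+1)<\sigma.
\]
Put $s\triangleq1/c$, and let $\tau>0$ be the constant given by Lemma~\ref{lem:block} below. Let $N$ be the least power of two that is at least $(\log\log n)^4$, and set
\[
k\triangleq\lceil\log^2n\rceil,\quad r\triangleq\lceil N(R+\delta)\rceil,\quad d\triangleq\Big\lceil\frac{(1+\epsilon)c\log n}{r}\Big\rceil,\quad h\triangleq\lceil(1+\epsilon)\log n\rceil,\quad\ell_0\triangleq(k-d)r.
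\]
The stream is cut into $m\triangleq\lfloor n/(kN)\rfloor$ \emph{frames}, each made of $k$ \emph{blocks} of $N$ samples. Remaining samples are ignored. We write $X_i,Y_i,Z_i$ for the $i$th block of a frame. Each letter of $\mathcal X$ is represented by $b\triangleq\lceil\log|\mathcal X|\rceil$ bits, so that $X_i\in\mathbb F_2^{bN}$.

Reconciliation relies on the following result \cite[Th.~2 and Sec.~III]{Arikan10}. Let $X$ be binary, $\rho>H(X|Y)$ and $\beta<1/2$, and let $G_N$ be the polar transform. Outside a set of $\lceil N\rho\rceil$ coordinates of $X^{1:N}G_N$, the Bhattacharyya parameters sum to $O(2^{-N^\beta})$. From these coordinates and $Y^{1:N}$, successive cancellation recovers $X^{1:N}$ with error probability at most this sum. Encoding and decoding take $O(N\log N)$ operations.

We apply this result to each of the $b$ bit planes in turn, with $Y$ and the earlier planes as side information. By the chain rule, we obtain a message $M_i=M(X_i)$ of at most $N(H(X|Y)+\delta)$ bits and an estimate $\widehat X_i$, computed from $(M_i,Y_i)$, such that\footnote{Finite precision suffices. Replace $p_{XY}$ by integer weights of $O(\log N)$ bits that are proportional to it within a factor $1\pm1/N$. Every likelihood ratio then changes by a factor of at most $16$, so the Bhattacharyya bound on each decision grows by a factor of at most $4$. Working with unnormalized weights, the decoder handles only integers of $O(N\log N)$ bits.}
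\begin{equation}\label{eq:polar}
\PP[\widehat X_i\neq X_i]=O(2^{-N^{1/3}}).
\end{equation}

The key is extracted with public binary matrices $A_{i,j}$ of size $bN\times r$ and $A'_i$ of size $bN\times h$. A frame produces $k-d$ key chunks and one tag:
\begin{equation}\label{eq:hash}
K_j\triangleq\bigoplus_{i=j-d}^{j}X_iA_{i,j}\quad\text{for }j\in\llbracket d+1,k\rrbracket,\qquad T\triangleq\bigoplus_{i=1}^kX_iA'_i.
\end{equation}
Consecutive chunks depend on overlapping sets of blocks, and at most $d+1$ chunks are unfinished at any time. Algorithms~\ref{alg:enc} and~\ref{alg:dec} compute \eqref{eq:hash} while keeping only these chunks, the tag and the current block.

\begin{algorithm}[ht]
\caption{Alice's algorithm for one frame}\label{alg:enc}
\begin{algorithmic}[1]
\REQUIRE The matrices $A_{i,j}$ and $A'_i$. Each register is zero when first used.
\FOR{Block $i=1$ to $k$}
\STATE Read $X_i$ and send $M_i$ to Bob
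\STATE $T\leftarrow T\oplus X_iA'_i$
\STATE $K_j\leftarrow K_j\oplus X_iA_{i,j}$ for all $j\in\llbracket i,i+d\rrbracket\cap\llbracket d+1,k\rrbracket$
\STATE If $i>d$, append $K_i$ to the tape and free its register
\ENDFOR
\STATE Send $T$ to Bob and receive the bit $a$
\STATE If $a=0$, delete the last $\ell_0$ bits of the tape
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Bob's algorithm for one frame}\label{alg:dec}
\begin{algorithmic}[1]
\STATE $a\leftarrow1$
\FOR{Block $i=1$ to $k$}
\STATE Read $Y_i$, receive $M_i$ and decode $\widehat X_i$
\STATE If $(\widehat X_i,Y_i)$ is not $\tau$-typical, set $a\leftarrow0$
\STATE Perform Steps 3 to 5 of Algorithm~\ref{alg:enc} on $\widehat X_i$, with registers $\widehat T$ and $\widehat K_j$
\ENDFOR
\STATE Compare $T$ with $\widehat T$ bit by bit as it arrives, and set $a\leftarrow0$ if they differ
\STATE Send $a$ to Alice. If $a=0$, delete the last $\ell_0$ bits of the tape
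\end{algorithmic}
\end{algorithm}

\begin{rem}
The matrices are fixed once, are the same in every frame, and are known to Eve. Like the index set of a polar code, they belong to the read-only description of the code, which has $O(\log^4n)$ bits. We do not construct them explicitly, but a uniformly random choice works with probability $1-o(1)$.
\end{rem}

\begin{thm}\label{th:ach}
Consider any source, and let $\sigma>2$ and $0<R<\Psi(\sigma-1)$. Algorithms~\ref{alg:enc} and~\ref{alg:dec} generate a key of $\lfloor nR\rfloor$ bits with
\[
\Pe+\mathbf L+\mathbf U\leq n^{-\Omega(1)}.
\]
They use no seed and no random bits. For large $n$, each terminal uses at most $\sigma\log n$ bits of writable memory, and performs $O(n\log\log\log n)$ operations on words of $o(\log n)$ bits. Bob sends at most $n/\log^2n$ bits.
\end{thm}
\begin{proof}
See Section~\ref{sec:analysis}.
\end{proof}

\begin{thm}\label{th:conv}
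If $X\to Y\to Z$, then $C(\sigma)\leq\Psi(\sigma+4)$ for every $\sigma>0$. The bound remains valid if Bob has unlimited memory and computes his key after time $n$.
\end{thm}
\begin{proof}
See Section~\ref{sec:conv}.
\end{proof}

The two theorems locate the optimal $\sigma$ within $5$ at every rate. Near capacity they give its leading constant.

\begin{cor}\label{cor:const}
If $X\to Y\to Z$, then
\[
C(\sigma)=\CW-\frac{V\ln2}{2\sigma}+O(\sigma^{-2}).
\]
As $\gamma\to0$, the infimum of the $\sigma$ with $C(\sigma)\geq\CW-\gamma$ is $\frac{V\ln2}{2\gamma}+O(1)$.
\end{cor}

\begin{cor}\label{cor:cap}
For every source, degraded or not, memory $S_n$ suffices for key rates tending to $\CW$, with $\Pe+\mathbf L+\mathbf U\to0$, whenever $S_n/\log n\to\infty$. If $X\to Y\to Z$ and $V>0$, this condition is also necessary. If $X\to Y\to Z$ and $V=0$, then $C(\sigma)=\CW$ for all $\sigma>2$.
\end{cor}
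\begin{proof}[Proof of Corollaries~\ref{cor:const} and~\ref{cor:cap}]
See Appendix~\ref{app:cor}.
\end{proof}

\begin{ex}
Let $X$ be a uniform bit, and let $X\to Y$ and $Y\to Z$ be binary symmetric channels with crossover probabilities $\theta_1,\theta_2\in(0,1/2)$. With $\theta\triangleq\theta_1(1-\theta_2)+\theta_2(1-\theta_1)$,
\[
V=\theta_2(1-\theta_2)\log^2\frac{1-\theta}{\theta}.
\]
\end{ex}

\begin{rem}
The dispersion in \cite{HTW16} is the variance of $\log(p_{X|Y}(X|Y)/p_{X|Z}(X|Z))$. The constant $V$ is the part of that variance which remains after conditioning on $(X,Y)$. Fluctuations of $(X,Y)$ do not affect the leading term of the memory, because Bob sees them and can reject the frame.
\end{rem}

\subsection{Analysis of polar coding scheme: proof of Theorem~\ref{th:ach}}\label{sec:analysis}

\subsubsection{Preliminary results}
The first lemma measures Eve's uncertainty about one block.

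\begin{lem}\label{lem:block}
Let $c>1$, $s=1/c$ and $\delta>0$. There is $\tau>0$ such that the following holds for all large $N$. Let $M$ be a function of $X^{1:N}$ with at most $N(H(X|Y)+\delta)$ bits. Let $\mathcal G$ be an event of probability at least $1/2$ on which $(X^{1:N},Y^{1:N})$ is $\tau$-typical, and let $p_{\mathcal G}$ denote the law conditioned on $\mathcal G$. Then
\[
\E\big[p_{\mathcal G}(X^{1:N}|Z^{1:N},M)^s\,\big|\,\mathcal G\big]\leq2^{-sN(\Psi(c)-3\delta)}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:block}.
\end{proof}

The second lemma is a leftover hash lemma for \eqref{eq:hash}. Its bound decays exponentially in the size $rd$ of the registers.

\begin{lem}\label{lem:hash}
Let $s\in(0,1]$, $d<k$ and $0\leq h\leq k$. Let $(X_i,E_i)$, $i\in\llbracket1,k\rrbracket$, be independent pairs with a common law $\mu$ such that $\E[\mu(X_1|E_1)^s]\leq2^{-s(r+1)}$. If the matrices in \eqref{eq:hash} are independent and uniform, then the deficiency of $(K_{d+1:k},T)$ given $E_{1:k}$, averaged over the matrices, is at most
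\[
\frac{(1+2^{-srd})^{k^2}-1}{s\ln2}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:hash}.
\end{proof}

\subsubsection{Existence of the matrices}
Consider one frame. Let $\mathcal G_i$ be the event that $\widehat X_i=X_i$ and $(X_i,Y_i)$ is $\tau$-typical, and let $\mathcal G\triangleq\bigcap_i\mathcal G_i$. These events do not depend on the matrices. By \eqref{eq:polar} and Hoeffding's inequality,
\begin{equation}\label{eq:good}
1-\PP[\mathcal G]=O(k2^{-N^{1/3}})\to0.
\end{equation}
On $\mathcal G$, Bob accepts the frame, that is, $a=1$. Let $\mathcal B\triangleq\{a=1\}\setminus\mathcal G$. On $\mathcal B$ some block is decoded wrongly and yet $T=\widehat T$. Hence the average of $\PP[\mathcal B]$ over the matrices is at most $2^{-h}\leq n^{-1-\epsilon}$.

Let $E_i\triangleq(Z_i,M_i)$. Given $\mathcal G$, the pairs $(X_i,E_i)$ are independent, and each has the law conditioned on $\mathcal G_i$. For large $n$ we have $N(\Psi(c)-3\delta)\geq N(R+2\delta)\geq r+1$, so Lemma~\ref{lem:block} supplies the hypothesis of Lemma~\ref{lem:hash}. Since $2^{-srd}\leq n^{-1-\epsilon}$, the quantity
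\[
\Delta\triangleq\ell_0-H(K_{d+1:k}|E_{1:k},T,\mathcal G)\leq\ell_0+h-H(K_{d+1:k},T|E_{1:k},\mathcal G)
\]
has average $O(k^2n^{-1-\epsilon})$. By Markov's inequality, a fraction $1-o(1)$ of the choices of matrices satisfy
\begin{equation}\label{eq:fixed}
\PP[\mathcal B]\leq n^{-1-\epsilon/2},\qquad\Delta\leq n^{-1-\epsilon/2}.
\end{equation}
We fix such a choice. The $m$ frames are then independent and identically distributed.

\subsubsection{Key rate}
Let $\ell\triangleq\lfloor nR\rfloor$. Each accepted frame leaves $\ell_0$ bits on the tape. Since $d/k\to0$, we have $\ell/(m\ell_0)\to R/(R+\delta)<1$. Let $\mathcal E$ be the event that the accepted frames supply fewer than $\ell$ bits. By \eqref{eq:good} and Hoeffding's inequality,
\begin{equation}\label{eq:short}
\PP[\mathcal E]\leq e^{-\Omega(m)}.
\end{equation}

\subsubsection{Reliability}
The two tapes end up equal unless $\mathcal B$ occurs in some frame. By \eqref{eq:fixed}, $\Pe\leq m\PP[\mathcal B]\leq n^{-\epsilon/2}$.

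\subsubsection{Key uniformity and strong secrecy}
The event $\{a=1\}$ is the disjoint union of $\mathcal G$ and $\mathcal B$. Telling Eve which of the two occurred can only increase the deficiency, so
\[
\PP[a=1]\big(\ell_0-H(K_{d+1:k}|E_{1:k},T,a=1)\big)\leq\Delta+\ell_0\PP[\mathcal B].
\]
Eve's view determines which frames are accepted. Given her view, their outputs are independent, so their deficiencies add. A prefix of a string has no larger deficiency than the whole string, and on $\mathcal E$ the deficiency of $K$ is at most $\ell$. By \eqref{eq:fixed}, \eqref{eq:short} and $m\ell_0=O(n)$,
\[
\mathbf L+\mathbf U\leq m\big(\Delta+\ell_0\PP[\mathcal B]\big)+\ell\,\PP[\mathcal E]=O(n^{-\epsilon/2}).
\]

\subsubsection{Memory and complexity}
The chunk registers take $r(d+1)$ bits and the tag takes $h$ bits. The polar code takes $N^{O(1)}$ bits, and the position within the frame takes $O(\log\log n)$ bits. The total is $(1+\epsilon)(c+1)\log n+o(\log n)$, which is less than $\sigma\log n$ for large $n$.

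Use words of $\lceil\log n/\log N\rceil$ bits. Each integer of the polar decoder fits in one word. Hashing a block adds at most $bN$ rows of $O(\log n)$ bits to the registers, in place, and each row occupies $O(\log N)$ words. A block therefore costs $O(N\log N)$ operations, and the stream costs $O(n\log N)=O(n\log\log\log n)$. Bob sends one bit per frame. This proves Theorem~\ref{th:ach}.

\subsection{Converse: proof of Theorem~\ref{th:conv}}\label{sec:conv}

Consider strategies that achieve a rate $R>0$, in which Alice has $S\leq\sigma\log n$ bits of memory. Fix $\epsilon>0$ and a law $q$ with $q_{XY}=p_{XY}$ and $D\triangleq\D(q\|p)<\infty$. Set
\[
t\triangleq\Big\lfloor\frac{\log n}{D+2\epsilon}\Big\rfloor,\qquad m\triangleq\lceil n/t\rceil,\qquad\lambda\triangleq2^{t(D+\epsilon)}+1,\qquad u\triangleq\log(\ell+1).
\]
Then $\lambda=o(m)$. Cut the stream into $m$ \emph{windows} of length $t$, completing the last one with samples that the terminals ignore. Write $X_w,Y_w,Z_w,\F_w$ for the samples and messages of Window $w$. By the \emph{run} we mean all the samples and random bits of Alice and Bob. The run determines $\F$, $K$ and $\widehat K$.

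\subsubsection{A window that favors Eve}
For sequences $x,y,z$ of length $t$, let $p(z|x,y)$ and $q(z|x,y)$ be the product channels. Define
\[
\tilde q(z|x,y)\triangleq q(z|x,y)\,\mathbf 1\{q(z|x,y)\leq(\lambda-1)p(z|x,y)\}+\rho(x,y)\,p(z|x,y),
\]
where $\rho(x,y)\in[0,1]$ is the mass removed by the indicator. The law of large numbers gives $\E[\rho(X_w,Y_w)]\to0$. Hence, if $Z_w$ is drawn through $\tilde q$, the law of $(X_w,Y_w,Z_w)$ is at variational distance $o(1)$ from $q^{\otimes t}$. By continuity of entropy \cite[Lemma~2.7]{CK11},
\begin{equation}\label{eq:cont}
I_{\tilde q}(X_w;Y_w|Z_w)\leq tI_q(X;Y|Z)+o(t).
\end{equation}

Since $\tilde q\leq\lambda p$, there is a channel $q'$ with $p=\frac1\lambda\tilde q+(1-\frac1\lambda)q'$. We can therefore generate Eve's true observations as follows. Let $m'\triangleq m+\lceil\sqrt{m\lambda}\rceil$. Independently of the run, draw independent bits $\beta_1,\ldots,\beta_{m'}$ with mean $1/\lambda$. For $w\leq m$, draw $Z_w$ through $\tilde q$ if $\beta_w=1$, and through $q'$ otherwise.

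Draw an independent index uniformly from $\llbracket1,m'\rrbracket$. Let $J$ be the largest $w$ not exceeding this index with $\beta_w=1$, and let $J=0$ if there is none. Uniformly in $w\in\llbracket1,m\rrbracket$,
\begin{equation}\label{eq:J}
\PP[J=w]=\frac{1-(1-1/\lambda)^{m'-w+1}}{m'}\geq\frac{1-o(1)}{m}.
\end{equation}
The event $\{J=w\}$ forces $\beta_w=1$, and it is independent of the run and of $\beta_1,\ldots,\beta_{w-1}$. Given this event, the run and $Z_{1:w-1}$ have their usual joint law, and $Z_w$ is drawn through $\tilde q$. We write $H^{(w)}$ and $I^{(w)}$ for information quantities given $\{J=w\}$.

\subsubsection{Secrecy gained in one window}
Let $L_w$ be the number of bits of the final key $K$ that Alice wrote during the first $w$ windows, the final zeros being counted in Window $m$. These bits form a prefix $P_w$ of $K$. We regard $P_w$ as a string of variable length, so that it determines $L_w$. Thus $P_0$ is empty and $P_m=K$. Let $B_w$ consist of Bob's samples and random bits, and of the transcript, up to the end of Window $w$. Set
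\[
E_w\triangleq(Z_{1:w},\F_{1:w}),\qquad\ell_w\triangleq L_w-L_{w-1},\qquad g_w\triangleq H(P_w|B_w).
\]
The term $g_w$ accounts for key bits that Alice has written before Bob knows them. We claim that, uniformly in $w$,
\begin{equation}\label{eq:window}
H^{(w)}(P_w|E_w)\leq\E[L_{w-1}]+S+2u+tI_q(X;Y|Z)+o(t)+H(\ell_w)+g_w-g_{w-1}.
\end{equation}

Let $W$ be Alice's state at the start of Window $w$, and let $\omega_A,\omega_B$ be the random bits drawn by the two terminals in this window. Group the variables into old and new ones:
\[
(\mathsf A_0,\mathsf B_0,\mathsf E_0)\triangleq\big((P_{w-1},W),\,B_{w-1},\,E_{w-1}\big),\qquad(\mathsf A_1,\mathsf B_1,\mathsf E_1)\triangleq\big((X_w,\omega_A),\,(Y_w,\omega_B),\,Z_w\big).
\]
Deletions act only at the end of the tape. Hence $P_w$ is $P_{w-1}$ followed by the first $\ell_w$ of the bits that were written in Window $w$ and survive to its end. It is therefore a function of $(\mathsf A_0,\mathsf A_1,E_w,\ell_w)$. Also, $B_w$ is a function of $(\mathsf B_0,\mathsf B_1,E_w)$. It follows that
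\begin{align}
H^{(w)}(P_w|E_w)&\leq I^{(w)}(P_w;B_w|E_w)+g_w\nonumber\\
&\leq I^{(w)}(\mathsf A_0\mathsf A_1;\mathsf B_0\mathsf B_1|\mathsf E_0\mathsf E_1\F_w)+H(\ell_w)+g_w\nonumber\\
&\leq I^{(w)}(\mathsf A_0\mathsf A_1;\mathsf B_0\mathsf B_1|\mathsf E_0\mathsf E_1)+H(\ell_w)+g_w.\label{eq:w1}
\end{align}
The last step is the usual property of public discussion \cite{Maurer93,Ahlswede93}. Each message is a function of one of the two arguments and of the earlier messages, so conditioning on it cannot increase the mutual information.

Let $\iota\triangleq I^{(w)}(\mathsf A_0\mathsf B_0\mathsf E_0;\mathsf A_1\mathsf B_1\mathsf E_1)$. The old variables are functions of $L_{w-1}$ and of the samples and random bits of the first $w-1$ windows. These samples and bits are independent of the new variables, so $\iota\leq H(L_{w-1})\leq u$. We have
\begin{align*}
H^{(w)}(\mathsf A_0\mathsf A_1|\mathsf E_0\mathsf E_1)&\leq H(\mathsf A_0|\mathsf E_0)+H^{(w)}(\mathsf A_1|\mathsf E_1),\\
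H^{(w)}(\mathsf A_0\mathsf A_1|\mathsf B_0\mathsf B_1\mathsf E_0\mathsf E_1)&\geq H(\mathsf A_0|\mathsf B_0\mathsf E_0)+H^{(w)}(\mathsf A_1|\mathsf B_1\mathsf E_1)-\iota.
\end{align*}
Subtracting the second line from the first gives
\begin{equation}\label{eq:w2}
I^{(w)}(\mathsf A_0\mathsf A_1;\mathsf B_0\mathsf B_1|\mathsf E_0\mathsf E_1)\leq H(\mathsf A_0|\mathsf E_0)-H(\mathsf A_0|\mathsf B_0\mathsf E_0)+I_{\tilde q}(X_w;Y_w|Z_w)+u.
\end{equation}
Finally,
\begin{equation}\label{eq:w3}
H(\mathsf A_0|\mathsf E_0)\leq u+\E[L_{w-1}]+S,\qquad H(\mathsf A_0|\mathsf B_0\mathsf E_0)\geq H(P_{w-1}|B_{w-1}Z_{1:w-1})=g_{w-1}.
\end{equation}
The equality uses $X\to Y\to Z$: given $Y_{1:w-1}$, which is part of $B_{w-1}$, the observations $Z_{1:w-1}$ are independent of the run. Combining \eqref{eq:w1}, \eqref{eq:w2}, \eqref{eq:w3} and \eqref{eq:cont} proves \eqref{eq:window}.

\subsubsection{Summing over the windows}
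Let $\Delta_w\triangleq\E[L_w]-H^{(w)}(P_w|E_w)$. Given $P_w$, the rest of $K$ has entropy at most $\ell-\E[L_w]$. Hence, given $\{J=w\}$ and Eve's view, $K$ has deficiency at least $\max(\Delta_w,0)$. Revealing $J$ increases the deficiency by at most $H(J)\leq\log(m'+1)$. By \eqref{eq:J},
\[
\mathbf L+\mathbf U+\log(m'+1)\geq\frac{1-o(1)}{m}\sum_{w=1}^m\max(\Delta_w,0),
\]
and so $\frac1m\sum_w\Delta_w\leq(1+o(1))\log n$.

We now average \eqref{eq:window} over $w$. The terms $g_w$ telescope, with $g_0=0$ and $g_m\leq1+\ell\Pe$ by Fano's inequality. A nonnegative integer random variable of mean $\mu$ has entropy at most $\log(e(1+\mu))$, so by concavity $\frac1m\sum_wH(\ell_w)\leq\log(e(1+\ell/m))=o(t)$. Since $\ell/m=tR-o(t)$, we obtain
\[
\frac1m\sum_{w=1}^m\Delta_w\geq tR-tI_q(X;Y|Z)-S-2u-o(t).
\]
Compare the two bounds, divide by $t$, and let $n\to\infty$ and then $\epsilon\to0$. This gives
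\[
R\leq I_q(X;Y|Z)+(\sigma+3)D.
\]
Now $I_q(X;Y|Z)=H_q(X|Z)-H(X|Y)+I_q(X;Z|Y)$. Because $p_{Z|XY}=p_{Z|Y}$, we also have
\[
D=I_q(X;Z|Y)+\D(q_{YZ}\|p_{YZ})\geq I_q(X;Z|Y).
\]
Therefore $R\leq H_q(X|Z)-H(X|Y)+(\sigma+4)D$. Minimizing over $q$ proves Theorem~\ref{th:conv}. The argument applies equally along any subsequence of values of $n$.

\section{Model B: Append-Only Key Tapes}\label{sec:B}

\subsection{Secret-key generation model}
In Model B the terminals never delete from their tapes, so a key bit is final once it is written. Theorem~\ref{th:conv} still applies. The next result shows that, for degraded sources with $V>0$, the optimal memory is still $\Theta(\gamma^{-1}\log n)$ as $\gamma\to0$.

\begin{prop}\label{prop:append}
For every source there is a constant $\kappa$ such that, for all $\gamma\in(0,R_0)$, the rate $R_0-\gamma$ is achievable in Model B, without a seed, with memory $\kappa\gamma^{-1}\log n$.
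\end{prop}

\subsection{Polar coding scheme}
The terminals now verify their data before they hash it. Let $R\triangleq R_0-\gamma$ and $\delta\triangleq\gamma/10$. By Lemma~\ref{lem:Psi}, there is $c>1$ with $c=O(1/\gamma)$ and $\Psi(c)\geq R+5\delta$. Choose $\tau$, $N$ and $k$ as in Section~\ref{sec:scheme}, and use a polar code of rate at most $H(X|Y)+\delta/2$. Let $h'\triangleq\lceil3\log n\rceil$, and let $N'$ be the least multiple of $N$ that is at least $2h'/\delta$.

The terminals store a \emph{segment} of $N'$ samples. Alice sends the polar messages of its blocks and a linear tag of $h'$ bits. Bob announces that he accepts the segment if the tags agree and every pair $(\widehat X_i,Y_i)$ in it is $\tau$-typical. Rejected segments are dropped. Accepted segments are grouped into frames of $k$ and hashed by \eqref{eq:hash}, with segments in place of blocks and with
\[
r\triangleq\lceil N'(R+\delta)\rceil,\qquad d\triangleq\lceil2c\log n/r\rceil,\qquad h\triangleq0.
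\]

\subsection{Analysis of polar coding scheme: proof of Proposition~\ref{prop:append}}
Call a segment \emph{good} if all its blocks are $\tau$-typical and correctly decoded. As in \eqref{eq:good}, a segment is good with probability $1-o(1)$. Good segments are accepted. By averaging, we can fix the tag matrix so that a segment is accepted without being good with probability at most $2^{-h'}\leq n^{-3}$. The event $\mathcal B$ that this happens to some segment has probability at most $n^{-2}$, and $\Pe\leq\PP[\mathcal B]$.

Condition on the complement of $\mathcal B$ and on the set of accepted segments. The segments remain independent, and each accepted one has the law of a segment conditioned on being good. A good segment is $\tau$-typical, and its public message, tag included, has at most $N'(H(X|Y)+\delta)$ bits. Lemma~\ref{lem:block} therefore applies with $N'$ in place of $N$. By Lemma~\ref{lem:hash}, there are matrices for which each complete frame has deficiency $O(k^2n^{-2})$.

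Since $d/k\to0$, Hoeffding's inequality shows that the complete frames supply at least $\ell$ bits, except with probability $e^{-\Omega(n/N')}$. Revealing to Eve whether $\mathcal B$ occurred, we get
\[
\mathbf L+\mathbf U\leq n\cdot O(k^2n^{-2})+\ell\big(n^{-2}+e^{-\Omega(n/N')}\big)\to0.
\]
The memory is $O(N'+r(d+1))=O(N'+c\log n)=O(\gamma^{-1}\log n)$, with a constant that depends only on the source.

\section{Model C: One-Way Public Communication}\label{sec:C}

\subsection{Secret-key generation model}
In Model C only Alice speaks, and the strategy is \emph{synchronous}: at each time, the numbers of bits deleted and appended are the same for both terminals and are determined by the transcript. This covers one-way schemes that output their key block by block, including the chained scheme of \cite{Chou15}.

\begin{prop}\label{prop:oneway}
Let $X\to Y\to Z$, and suppose that some letter $y_0$ has $p_{Y|X}(y_0|x)\geq\alpha>0$ for all $x$. If $R>0$ is achievable in Model C with memory $\sigma\log n$, where $\sigma\geq R$, then
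\[
\sigma\,(\CW-R)^2\geq\frac{4\alpha\ln2}{27}\,R^3.
\]
\end{prop}

The proof needs only $\Pe\to0$ and $\mathbf L+\mathbf U=o(n)$. A seed of $o(n)$ bits therefore does not help, since it may be made public.

\subsection{Converse: proof of Proposition~\ref{prop:oneway}}
Fix Bob's random bits to a value that does not increase $\Pe$. Let $\eta,\epsilon\in(0,1)$, and use $m\triangleq\lceil n/t\rceil$ windows of length $t\triangleq\lfloor(1-\epsilon)\alpha\eta^{-2}\ln n\rfloor$. Write $\mathbf Y$ and $\mathbf Z$ for all the samples of Bob and Eve. Let $K_w$ and $\widehat K_w$ be the parts of the final keys written in Window $w$; their common length is a function of $\F$. Let $W_w$ be Bob's state at the start of this window. Let $Y'_w$ be $Y_w$ with each letter erased independently with probability $\eta$, and put
\[
O_w\triangleq(\mathbf Z,W_w),\qquad\phi_w\triangleq H(K_w|\F,O_w,Y'_w).
\]

\subsubsection{Erasures in one window do not stop Bob}
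Suppose that Bob is given $y_0$ in place of each erased letter of Window $w$. This affects neither $\F$ nor $K$. Let $e_w$ be the resulting error probability, and let $\widetilde K_w$ be the resulting value of $\widehat K_w$, which is a function of $(\F,W_w,Y'_w)$.

The replacement multiplies the law of the samples of Alice and Bob by a likelihood ratio that depends only on $(X_w,Y_w)$. These $m$ ratios are independent. Each has mean $1$ and second moment at most $(1+\eta^2/\alpha)^t\leq n^{1-\epsilon}$. By the Cauchy--Schwarz inequality,
\[
\frac1m\sum_we_w\leq\Pe+\sqrt{n^{1-\epsilon}/m}\to0.
\]
Given $(\F,W_w)$, the string $\widehat K_w$ takes at most $|\mathcal Y|^t$ values, and $\PP[\widehat K_w\neq\widetilde K_w]\leq\Pe+e_w$. Applying Fano's inequality to both terms of $\phi_w\leq H(K_w|\widehat K_w,\F)+H(\widehat K_w|\F,W_w,Y'_w)$, we get
\begin{equation}\label{eq:phi}
\sum_w\phi_w\leq2m+\ell\Pe+t\log|\mathcal Y|\sum_w(\Pe+e_w)=o(n).
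\end{equation}

\subsubsection{This robustness costs key rate}
Given $O_w$, the letters of $Y_w$ are independent. In the chain rule for $I(K_w\F;Y_w|O_w)$, dropping earlier letters from the conditioning therefore cannot increase a term. Hence $I(K_w\F;Y'_w|O_w)\leq(1-\eta)I(K_w\F;Y_w|O_w)$, which gives
\[
\eta\,I(K_w\F;Y_w|O_w)\leq I(K_w\F;Y_w|O_wY'_w)\leq I(\F;Y_w|O_w)+\phi_w.
\]
On the left, $I(K_w\F;Y_w|O_w)\geq H(K_w|\F\mathbf Z)-S-\phi_w$. On the right, $W_w$ is a function of $(\F,Y_{1:w-1})$, so
\[
I(\F;Y_w|O_w)\leq I(\F Y_{1:w-1};Y_w|\mathbf Z)=I(\F;Y_w|\mathbf ZY_{1:w-1}).
\]
Summing over $w$, and using \eqref{eq:phi} and $H(K|\F\mathbf Z)=nR-o(n)$, we obtain
\[
\eta(nR-mS)\leq I(\F;\mathbf Y|\mathbf Z)+o(n).
\]
Alice alone produces $(K,\F)$. By data processing and Fano's inequality,
\[
I(\F;\mathbf Y|\mathbf Z)\leq mt\,I(X;Y|Z)-I(K;\mathbf Y|\F\mathbf Z)\leq n(\CW-R)+o(n).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ yields
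\[
\CW-R\geq\eta R-\frac{\sigma\eta^3}{\alpha\ln2}.
\]
The choice $\eta^2=R\alpha\ln2/(3\sigma)$, which is less than $1$, proves the proposition.

\section{Conclusion}
Short polar blocks followed by a convolutional hash achieve every rate below $I(X;Y)-I(X;Z)$ with no seed and logarithmic memory. For degraded sources, $\Psi(\sigma-1)\leq C(\sigma)\leq\Psi(\sigma+4)$ for all $\sigma>2$. This determines the memory up to $5\log n$ bits at every rate, and determines its leading term $V\ln n/(2\gamma)$ near capacity. We have not determined $C(\sigma)$ exactly, nor the leading constant for append-only tapes, and our converses are limited to degraded sources.

\appendices

\section{Proof of Lemma~\ref{lem:Psi}}\label{app:Psi}
Let $\jmath\triangleq-\log p_{X|Z}(X|Z)$. For $\sigma>0$, the Gibbs variational formula, applied for each $(x,y)$, gives
\[
\Gamma(\sigma)\triangleq\min_{q:\,q_{XY}=p_{XY}}\big\{\E_q[\jmath]+\sigma\D(q\|p)\big\}-H(X|Y)=-\sigma\,\E\big[\log\E[2^{-\jmath/\sigma}\,|\,X,Y]\big]-H(X|Y).
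\]
The difference $\E_q[\jmath]-H_q(X|Z)$ is the conditional divergence between $q_{X|Z}$ and $p_{X|Z}$, which lies in $[0,\D(q\|p)]$. Hence $\Psi(\sigma)\leq\Gamma(\sigma)$ for $\sigma>0$, and $\Psi(\sigma)\geq\Gamma(\sigma-1)$ for $\sigma>1$.

Since $\jmath$ is bounded on the support of $p$, a Taylor expansion in $1/\sigma$ gives $\Gamma(\sigma)=R_0-\frac{V\ln2}{2\sigma}+O(\sigma^{-2})$. The same expansion follows for $\Psi$. By Jensen's inequality $\Gamma(\sigma)\leq R_0$, with equality if and only if $\jmath$ is almost surely a function of $(X,Y)$, that is, if and only if $V=0$. This proves the last two claims.

\section{Proof of Corollaries~\ref{cor:const} and~\ref{cor:cap}}\label{app:cor}
For a degraded source, $\Psi(\sigma-1)\leq C(\sigma)\leq\Psi(\sigma+4)$ when $\sigma>2$. By Lemma~\ref{lem:Psi}, both sides equal $\CW-\frac{V\ln2}{2\sigma}+O(\sigma^{-2})$. If $V=0$, both sides equal $\CW$. If $V>0$, the nondecreasing function $C(\sigma)$ stays below $\CW$, and inverting the expansion completes the proof of Corollary~\ref{cor:const}. Since Theorem~\ref{th:conv} holds along subsequences, we also obtain the necessity in Corollary~\ref{cor:cap}.

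Now consider any source and any $0<R<\CW$. By Fano's inequality, there is a strategy on a fixed number $n_0$ of samples with
\[
H(K|Z^{1:n_0}\F)-H(K|\widehat K)>n_0R.
\]
Run it on consecutive groups of $n_0$ samples, which takes constant memory. This creates a memoryless source $(K,\widehat K,(Z^{1:n_0},\F))$ on finite alphabets, whose value of $R_0$ is the left side above. By Theorem~\ref{th:ach} and Lemma~\ref{lem:Psi} applied to the new source, $R$ is achievable with $O(\log n)$ memory. If $S_n/\log n\to\infty$, we let $R$ increase to $\CW$ sufficiently slowly with $n$.

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}
The function $q\mapsto H_q(X|Z)+c\D(q\|p)$ is continuous on the compact set of laws $q\ll p$. Hence there is $\tau>0$ such that
\begin{equation}\label{eq:tau}
H_q(X|Z)+c\D(q\|p)\geq\Psi(c)+H(X|Y)-\delta\qquad\text{whenever }\|q_{XY}-p_{XY}\|_1\leq\tau.
\end{equation}
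Let $Q$ be the joint type of $(X^{1:N},Y^{1:N},Z^{1:N})$. It takes at most $\nu\triangleq(N+1)^{|\mathcal X||\mathcal Y||\mathcal Z|}$ values. For each type $q$ that has positive probability on $\mathcal G$, define
\[
f_q(x,z)\triangleq\PP[X^{1:N}=x,\,Z^{1:N}=z,\,Q=q,\,\mathcal G],\qquad\bar f_q(z,v)\triangleq\sum_{x:\,M(x)=v}f_q(x,z).
\]
Let $f\triangleq\sum_qf_q$ and $\bar f\triangleq\sum_q\bar f_q$. Omitting terms with zero numerator, the expectation in the lemma equals
\begin{equation}\label{eq:split}
\frac1{\PP[\mathcal G]}\sum_{x,z}\frac{f(x,z)^{1+s}}{\bar f(z,M(x))^s}\leq2\nu^s\sum_q\sum_{x,z}\frac{f_q(x,z)^{1+s}}{\bar f_q(z,M(x))^s},
\end{equation}
where we used convexity of $y\mapsto y^{1+s}$ and $\bar f\geq\bar f_q$.

Fix $q$. By symmetry, $\PP[X^{1:N}=x,Z^{1:N}=z,Q=q]$ has the same value $\pi_q$ for all pairs $(x,z)$ of type $q_{XZ}$, and it vanishes for other pairs. In particular, $f_q\leq\pi_q$. Each $z$ of type $q_Z$ belongs to the same number $n_q$ of such pairs, and $n_q\geq\nu^{-1}2^{NH_q(X|Z)}$ \cite[Ch.~2]{CK11}. Let $|M|$ be the length of the message. For such a $z$, concavity of $y\mapsto y^{1-s}$ gives
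\[
\sum_x\frac{f_q(x,z)^{1+s}}{\bar f_q(z,M(x))^s}\leq\pi_q^s\sum_v\bar f_q(z,v)^{1-s}\leq\pi_q^s\,2^{s|M|}(n_q\pi_q)^{1-s}=n_q\pi_q\Big(\frac{2^{|M|}}{n_q}\Big)^s.
\]
The sum of $n_q\pi_q$ over $z$ is $\PP[Q=q]\leq2^{-N\D(q\|p)}$. Since $sc=1$, the inner sum in \eqref{eq:split} is at most
\[
\nu^s\,2^{s|M|-sN(H_q(X|Z)+c\D(q\|p))}\leq\nu^s\,2^{-sN(\Psi(c)-2\delta)},
\]
by \eqref{eq:tau}. Thus \eqref{eq:split} is at most $2\nu^3\,2^{-sN(\Psi(c)-2\delta)}$, and $2\nu^3\leq2^{sN\delta}$ for large $N$.

\section{Proof of Lemma~\ref{lem:hash}}\label{app:hash}
Write $x=(x_1,\ldots,x_k)$, $e=(e_1,\ldots,e_k)$ and $\mu(x|e)=\prod_i\mu(x_i|e_i)$. Let $\varphi(x)$ be the output of \eqref{eq:hash}, which has $\ell_1\triangleq(k-d)r+h$ bits. For fixed matrices, the deficiency is
\[
\sum_{x,e}\mu(x,e)\log\Big(2^{\ell_1}\sum_{x'}\mu(x'|e)\,\mathbf 1\{\varphi(x')=\varphi(x)\}\Big).
\]
By Jensen's inequality, its average over the matrices is at most
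\begin{equation}\label{eq:jensen}
\sum_{x,e}\mu(x,e)\log\Big(\sum_{x'}\mu(x'|e)\,2^{\ell_1}\PP[\varphi(x')=\varphi(x)]\Big).
\end{equation}

Consider the maximal intervals of $\llbracket1,k\rrbracket$ on which $x$ and $x'$ agree, and let $\mathcal I(x,x')$ be the family of those with more than $d$ elements. The number of indices $j\in\llbracket d+1,k\rrbracket$ for which $x$ and $x'$ agree on all of $\llbracket j-d,j\rrbracket$ is $\sum_{I\in\mathcal I(x,x')}(|I|-d)$. For every other $j$, the two values of $K_j$ coincide with probability $2^{-r}$. If $x'\neq x$, the two tags coincide with probability $2^{-h}$. These events involve different matrices and are independent. Therefore
\[
2^{\ell_1}\PP[\varphi(x')=\varphi(x)]\leq\prod_{I\in\mathcal I(x,x')}2^{(r+1)|I|-rd}.
\]
This bound also holds for $x'=x$, because $h\leq k$.

For a given family $\mathcal I$, the sequences $x'$ with $\mathcal I(x,x')=\mathcal I$ have total conditional probability at most $\prod_{I\in\mathcal I}\prod_{i\in I}\mu(x_i|e_i)$. The argument of the logarithm in \eqref{eq:jensen} is thus at most
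\[
1+\sum_{\mathcal I\neq\emptyset}\ \prod_{I\in\mathcal I}\xi_I,\qquad\xi_I\triangleq2^{(r+1)|I|-rd}\prod_{i\in I}\mu(x_i|e_i),
\]
where $\mathcal I$ ranges over families of disjoint intervals.

The function $y\mapsto y^s$ is subadditive, and consequently $\ln(1+y)\leq\frac1s\ln(1+y^s)\leq y^s/s$. When $(x,e)$ is drawn from $\mu$, the variables $\xi_I$ of disjoint intervals are independent, and $\E[\xi_I^s]\leq2^{-srd}$ by hypothesis. There are at most $k^2$ intervals. Hence \eqref{eq:jensen} is at most
\[
\frac1{s\ln2}\sum_{\mathcal I\neq\emptyset}2^{-srd|\mathcal I|}\leq\frac{(1+2^{-srd})^{k^2}-1}{s\ln2}.
\]

\end{document}
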